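\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,nohead]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\VO}{{\rm VO}}
\newcommand{\VNO}{{\rm VNO}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Nonabelian partial difference sets from twisting and self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial difference set (PDS) is the connection set of a strongly regular Cayley graph. Davis, Polhill, Smith, and Swartz found partitions into PDSs of nonabelian groups of order $q^{2m}$ and exponent $p$, and of order $p^{2t}$ and exponent $p^t$, and obtained Paley-type PDSs from them. We give short proofs of their main results. All of the groups come from one formula that twists the addition of an abelian group. In the case of exponent $p^t$, each PDS is, up to a multiple of the identity, a linear combination of evident fixed points of a Fourier transform. Its character values can therefore be read off from its own coefficients, and no earlier result on PDSs is needed. We also show that one of the original statements needs an exception in order $81$.
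\end{abstract}

\section{Introduction}

Let $G$ be a group of order $v$. A $k$-element subset $D$ is a \emph{$(v,k,\lambda,\mu)$-partial difference set} (PDS) if the list of quotients $gh^{-1}$, with $g,h\in D$, contains each nonidentity element of $D$ exactly $\lambda$ times and each remaining nonidentity element exactly $\mu$ times. When $\lambda=\mu$, it is a \emph{$(v,k,\lambda)$-difference set} (DS).

Davis, Polhill, Smith, and Swartz \cite{DPSS} built several infinite families of PDSs in nonabelian $p$-groups. Those of exponent $p$ come from affine polar graphs. Those of large exponent are modeled on abelian examples of Davis \cite{Davis} and Polhill \cite{Polhill}; for the classification in the corresponding abelian groups, see \cite{LM}. The large exponent theorem \cite[Theorem 4.6]{DPSS} is established by expanding products in the group ring for $t=2$, with general $t$ left to the reader. (Our references to \cite{DPSS} are to the arXiv version of July 2023.)

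The same authors later found a simpler route \cite[Theorem 4.2]{SDPS}. It combines their combinatorial transfer theorem with a multiplier theorem to move PDSs from $\Z_{p^t}^2$ to the nonabelian group. To recover the large exponent theorem in this way, one still has to supply Polhill's abelian theorem and a theorem of van Dam \cite{vanDam}, and one obtains sets with the right parameters rather than the particular sets of \cite{DPSS}. The proof given here takes about a page after two short lemmas, quotes none of these four theorems, and applies to the original sets. Its new step is to show that the sets are self-dual without evaluating a character sum over any of them.

We prove the following, numbered as in the introduction of \cite{DPSS}. Throughout, $p$ is an odd prime and $q$ is a power of $p$.
\begin{itemize}
\item[(1)] For $m\ge2$ and $(q,m)\ne(3,2)$, two nonisomorphic nonabelian groups of order $q^{2m}$ and exponent $p$ admit partitions of their nonidentity elements into three PDSs (Theorem \ref{thm:polar}). For $(q,m)=(3,2)$, which is not excluded in \cite{DPSS}, one such group exists and a second cannot (Remark \ref{rem:three}).
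\item[(2)] Some nonabelian group of order $q^4$ and exponent $p$ carries an amorphic scheme of $q+3$ PDSs, and it has a Paley-type PDS (Theorem \ref{thm:qplus3}).
\item[(3)] For $t\ge2$, the group $\Z_{p^t}\rtimes_{(p-1)p^{t-1}+1}\Z_{p^t}$ carries an amorphic scheme of $2p$ PDSs, and it has a Paley-type PDS (Theorem \ref{thm:main}).
\item[(4)] Paley-type PDSs in two groups of equal order yield one in the direct product (Theorem \ref{thm:paley}(i)).
\item[(5)] A Paley-type PDS and a skew Hadamard DS, in groups whose orders differ by $2$, yield a Paley-Hadamard DS in the direct product (Theorem \ref{thm:paley}(ii)).
\item[(6)] Product constructions built on a partition into (negative) Latin square type PDSs depend only on its parameters (Theorem \ref{thm:product}).
\end{itemize}
The only result on PDSs that we quote is the classical strong regularity of the affine polar graphs. It is used for (1) and (2), as it is in \cite{DPSS}.

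Section \ref{sec:prelim} proves the two general lemmas. Section \ref{sec:polar} treats (1) and (2), and Section \ref{sec:semi}, which can be read independently of it, treats (3). The product results occupy Sections \ref{sec:paley} and \ref{sec:product}, and Section \ref{sec:next} raises some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial difference sets}

We identify a subset of $G$ with the sum of its elements in the group ring, and a number with that multiple of the identity. The map $X\mapsto X^{(-1)}$ is the linear extension of inversion. Our PDSs are \emph{regular}, meaning that $1\notin D=D^{(-1)}$. Such a set is a $(v,k,\lambda,\mu)$-PDS precisely when
\[D^2=(k-\mu)+(\lambda-\mu)D+\mu G,\]
or equivalently when its Cayley graph, in which the neighbors of $g$ form the set $gD$, is strongly regular with these parameters. A PDS is of \emph{Paley type} if its parameters are $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$.

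Suppose $|G|=n^2>1$ and $\nu=\pm n$. We say that a PDS has \emph{type $(\nu,r)$} if its parameters are
\[(\nu^2,\ r(\nu-1),\ \nu+r^2-3r,\ r^2-r).\]
This is \emph{Latin square type} if $\nu=n$ and \emph{negative Latin square type} if $\nu=-n$. For these parameters the defining equation becomes
\begin{equation}\label{eq:type}
(D+r)^2=\nu(D+r)+r(r-1)G.
\end{equation}
In particular, the nonidentity elements of a subgroup of order $n$ form a PDS of type $(n,1)$. Note also that type $(n,\frac{n+1}2)$ is Paley type.

\subsection{Association schemes}

A partition of $G\setminus\{1\}$ into inverse-closed sets $D_1,\dots,D_d$ is a $d$-class \emph{association scheme} if the span of $1,D_1,\dots,D_d$ is closed under multiplication. It is \emph{amorphic} if the same holds for every coarser partition. The next lemma is van Dam's theorem \cite[Theorem 3]{vanDam} for Cayley graphs; we include a proof.

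\begin{lem}\label{lem:amorphic}
Suppose that PDSs $D_1,\dots,D_d$ of types $(\nu,r_1),\dots,(\nu,r_d)$ partition $G\setminus\{1\}$. Then
\begin{equation}\label{eq:cross}
(D_i+r_i)(D_j+r_j)=r_ir_jG\qquad(i\ne j).
\end{equation}
Each union $\bigcup_{i\in J}D_i$ is a PDS of type $(\nu,\sum_{i\in J}r_i)$, and the partition is an amorphic association scheme.
\end{lem}

\begin{proof}
Put $E_i=D_i+r_i$. Counting elements gives $\sum r_i=\nu+1$, so $\sum E_i=G+\nu$. By \eqref{eq:type}, the elements $E_i/\nu$ act on the ideal $I=\{X\in\mathbb{C}[G]:GX=0\}$ as projections whose sum is the identity. Taking traces shows that $I$ is the direct sum of their images, so $E_iE_jI=0$ for $i\ne j$. Hence $E_iE_j$ is a multiple of $G$, and comparing coefficient sums gives \eqref{eq:cross}. Adding instances of \eqref{eq:type} and \eqref{eq:cross} gives \eqref{eq:type} for a union. The two equations show that the partition is a scheme, and every coarser partition again satisfies the hypothesis.
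\end{proof}

\subsection{Twisting an abelian group}

The idea of modifying translations by automorphisms that fix a PDS is not new; see \cite{CF,FHC,DPSS,SDPS}, and \cite{HMW} for related structures. The special case below is all that we need. The structure $(V,+,\circ)$ is a brace in the sense of Rump \cite{Rump}.

\begin{lem}\label{lem:twist}
Let $V$ and $A$ be finite abelian groups, and let $a\mapsto T_a$ be a homomorphism $A\to\Aut(V)$. Let $f:V\to A$ be a homomorphism with $f(T_av)=f(v)$ for all $a$ and $v$. Then
\[u\circ v=u+T_{f(u)}v\]
is a group operation on $V$ with identity $0$, and its powers are given by
\begin{equation}\label{eq:power}
u^k=\sum_{j=0}^{k-1}T_{jf(u)}u.
\end{equation}
A subset invariant under every $T_a$ has the same Cayley graph in $(V,\circ)$ as in $(V,+)$. In particular, an invariant PDS in $(V,+)$ is a PDS in $(V,\circ)$ with the same parameters.
\end{lem}

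\begin{proof}
Since $f(u\circ v)=f(u)+f(v)$, both bracketings of $u\circ v\circ w$ equal $u+T_{f(u)}v+T_{f(u)+f(v)}w$. The inverse of $u$ is $-T_{-f(u)}u$, and \eqref{eq:power} follows by induction. If $D$ is invariant, then $u\circ D=u+D$ for every $u$.
\end{proof}

\subsection{Quadratic forms}

Let $Q$ be a nondegenerate quadratic form on $V=\F_q^{2m}$, where $m\ge2$, and put $\beta(u,v)=Q(u+v)-Q(u)-Q(v)$. Set $\ep=1$ if $Q$ is hyperbolic and $\ep=-1$ if it is elliptic. Let $D_0$, $D_1$, $D_2$ consist of the nonzero vectors at which $Q$ is zero, a nonzero square, and a nonsquare, respectively. The Cayley graphs of $D_0$ and $D_1$ in $(V,+)$ are denoted $\VO^\ep(2m,q)$ and $\VNO^\ep(2m,q)$.

\begin{thm}[{\cite[Sections 3.3.1--3.3.2]{BVM}}]\label{thm:classical}
Let $\nu=\ep q^m$. In $(V,+)$, the set $D_0$ is a PDS of type $(\nu,\nu/q+1)$, and $D_1$ is a PDS of type $(\nu,(\nu-\nu/q)/2)$.
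\end{thm}

Multiplying $Q$ by a nonsquare interchanges $D_1$ and $D_2$. Since the dimension is even, the new form is equivalent to $Q$, so $D_2$ also has Cayley graph isomorphic to $\VNO^\ep(2m,q)$.

\section{Nonabelian groups acting on affine polar graphs}\label{sec:polar}

\subsection{One family of groups of order $q^{2m}$}

Choose linearly independent vectors $e,w$ with $Q(e)=\beta(e,w)=0$. We may take $Q(w)\neq0$, and unless $(m,\ep)=(2,-1)$ we may instead take $Q(w)=0$. Indeed, write $Q=x_1x_2+Q'(x_3,\dots,x_{2m})$, let $e$ be the first basis vector, and choose $w$ in the space of $Q'$. Put $W=\langle e,w\rangle$ and
\[Nv=\beta(v,e)w-\beta(v,w)e,\qquad T_a=1+aN+\tfrac12a^2N^2\quad(a\in\F_q).\]
The $T_a$ are the classical Siegel transformations \cite[Chapter 11]{Taylor}. The map $N$ is skew-adjoint, with image $W$ and kernel $W^\perp$. Also $N^2v=-2Q(w)\beta(v,e)e$ and $N^3=0$. Thus $T_aT_b=T_{a+b}$, and the adjoint of $T_a$ is its inverse $T_{-a}$, so $T_a$ preserves $Q$.

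Let $f:V\to\F_q$ be any nonzero additive map vanishing on $W$. Lemma \ref{lem:twist} gives a group $G(w,f)=(V,\circ)$ in which $D_0,D_1,D_2$ are PDSs with the Cayley graphs named above.

\begin{lem}\label{lem:structure}
The group $G(w,f)$ is nonabelian, its center is $\ker f\cap W^\perp$, and some element has centralizer $\ker f$. Its exponent is $p$ if $p>3$ or $Q(w)=0$.
\end{lem}

\begin{proof}
For $u\in\ker f$ we have $v\circ u-u\circ v=(T_{f(v)}-1)u$. If $a\ne0$, then $T_a-1=a(1+\frac12aN)N$ has kernel $W^\perp$. So $u\in\ker f$ is central if $u\in W^\perp$, and has centralizer $\ker f$ otherwise. The second case occurs because $|\ker f|\ge q^{2m-1}>|W^\perp|$. This proves the first sentence. By \eqref{eq:power}, for any $u\in V$,
\[u^p=\tfrac12f(u)^2\Big(\sum_{j=0}^{p-1}j^2\Big)N^2u.\]
The sum vanishes if $p>3$, and $N^2=0$ if $Q(w)=0$.
\end{proof}

\begin{thm}\label{thm:polar}
Let $m\ge2$ and $\ep=\pm1$. There are two nonisomorphic nonabelian groups of order $q^{2m}$ in each of which the nonidentity elements split into three PDSs, with Cayley graphs $\VO^\ep(2m,q)$, $\VNO^\ep(2m,q)$, and $\VNO^\ep(2m,q)$. If $(p,m)\ne(3,2)$, both groups can be taken to have exponent $p$. If $(p,m)=(3,2)$ and $\ep=1$, one can be taken to have exponent $3$, and both can if $q>3$.
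\end{thm}

\begin{proof}
Take $Q(w)=0$ if $m>2$, and $Q(w)\ne0$ if $m=2$. In either case there is a vector $z\in W^\perp\setminus W$. By Lemma \ref{lem:structure}, the choices $f=\beta(\cdot,e)$ and $f=\beta(\cdot,z)$ give centers of orders $q^{2m-2}$ and $q^{2m-3}$, and both groups have exponent $p$ unless $(p,m)=(3,2)$.

Now let $(p,m)=(3,2)$ and $\ep=1$. Taking $Q(w)=0$ and $f=\beta(\cdot,e)$ gives a group of exponent $3$ with center of order $q^2$, which may replace the first group above. In it, $u$ and $v$ commute exactly when $f(u)Nv=f(v)Nu$. This condition is $\F_q$-linear in $v$, so the index of every centralizer is a power of $q$. On the other hand, if $\Tr$ is the trace onto $\F_3$, then $G(w,\Tr\circ f)$ has exponent $3$ and a centralizer of index $3$. For $q>3$ these two groups are not isomorphic.
\end{proof}

The groups $G_1^\ep$ and $G_2$ of \cite[Section 3]{DPSS} are themselves instances of Lemma \ref{lem:twist}. In their notation, $f$ is the coordinate along the nonsingular vector $v$ for $G_1^\ep$, and the second coordinate for $G_2$.

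\begin{rem}\label{rem:three}
The restrictions for $(p,m)=(3,2)$ correct statement (1) and Remark 3.5 of \cite{DPSS}.

First, only one nonabelian group of order $81$ has exponent $3$. A two-generator group of exponent $3$ has order at most $27$, so such a group has a Frattini subgroup of order $3$. Commutation then induces a nonzero alternating form on $\F_3^3$, whose radical lifts to a central direct factor $\Z_3$. The other factor is the Heisenberg group of order $27$.

Second, let $\ep=-1$. Then no nonabelian group of exponent $3$ acts regularly on $V$ by affine isometries. The $q^2$ maps $T_1$ obtained by fixing $e$ and letting $w$ range over $e^\perp/\langle e\rangle$ form a Sylow $3$-subgroup of the orthogonal group, so we may assume that all linear parts have this form. If $T_1\ne1$, then $Q(w)\ne0$. The cube of $v\mapsto u+T_1v$ is translation by $N^2u$, which is then nonzero for $u\notin e^\perp$. Hence, in a regular group of exponent $3$, all elements that move $0$ out of $e^\perp$ are translations, and these generate the whole group.
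\end{rem}

\subsection{An amorphic scheme with $q+3$ classes}

\begin{thm}\label{thm:qplus3}
There is a nonabelian group of order $q^4$ and exponent $p$ whose nonidentity elements split into $q+3$ Latin square type PDSs. They form an amorphic association scheme, every union of them is a PDS, and one such union is of Paley type.
\end{thm}

\begin{proof}
Let $V$ be the space of $2\times2$ matrices over $\F_q$, with the hyperbolic form $Q=\det$. Take $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $w=\left(\begin{smallmatrix}-1&0\\0&0\end{smallmatrix}\right)$, and $f=\beta(\cdot,e)$. Then $Q(w)=0$, so $G(w,f)$ is nonabelian of exponent $p$. Also $NX=eX$, so each $T_a$ is a left multiplication. Sort the matrices of rank one by their null spaces. This splits $D_0$ into $q+1$ invariant sets, each consisting of the nonzero elements of a subspace of order $q^2$. By Lemma \ref{lem:twist} they are PDSs of type $(q^2,1)$ in $G(w,f)$, and Lemma \ref{lem:amorphic} applies to them together with $D_1$ and $D_2$. The union of $D_1$ and half of these $q+1$ sets has $r=\frac{q^2-q}2+\frac{q+1}2=\frac{q^2+1}2$.
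\end{proof}

\section{Partial difference sets in semidirect products of cyclic groups}\label{sec:semi}

Let $t\ge2$, $n=p^t$, and $\theta=-p^{t-1}$. Since $1+\theta\equiv(p-1)p^{t-1}+1\pmod n$, the group in (3) is
\[G=\langle x,y: x^n=y^n=1,\ yxy^{-1}=x^{1+\theta}\rangle.\]
We call the following subgroups \emph{lines}, of the first and second kind, with \emph{slope} $a$:
\[\langle xy^a\rangle\quad(0\le a<n),\qquad\qquad\langle x^ay\rangle\quad(0\le a<n,\ p\mid a).\]
For a line $L$ of slope $a$, let $L^*$ be the set of nonidentity elements of $L$ of order greater than $a$. The $p+1$ lines of slope less than $p$ give the sets
\[S_j=\langle xy^j\rangle\setminus\{1\}\quad(0\le j<p),\qquad S_\infty=\langle y\rangle\setminus\{1\}.\]
For $1\le i<p$, let $P_i$ be the union of the sets $L^*$ over all lines whose slope is at least $p$ and has leading digit $i$ in base $p$. These are the sets of \cite[Theorem 4.6]{DPSS}; see Remark \ref{rem:same}.

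We first put coordinates on $G$. The multiplier used for the twist is the one used in \cite[Section 4]{SDPS}.

\begin{lem}\label{lem:lines}
The group $G$ can be identified with a twist $(V,\circ)$ of $V=\Z_n^2$ by scalar maps, in such a way that the lines are the additive subgroups spanned by the vectors $(1,c)$, $c\in\Z_n$, and $(c,1)$, $c\in p\Z_n$. For $1\le s\le t$, two lines have the same subgroup of order $p^s$ if and only if they are of the same kind and their slopes are congruent modulo $p^s$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:twist} with $A=\Z_p$, $T_a=1+\theta a$, and $f(u)=u_2\bmod p$. By \eqref{eq:power},
\[u^k=\Big(k+\tbinom k2\theta u_2\Big)u.\]
The term $\binom k2\theta u_2$ is a multiple of $p$ that depends only on $k$ modulo $p$, so adding it to $k$ permutes $\Z_n$. Thus $u$ generates the same set under $\circ$ as under $+$.

Put $x=(1,0)$ and $y=(0,1)$. Then $x^by^a=(b,\sigma(a))$, where $\sigma(a)=a+\binom a2\theta$ is one of these permutations. So $x$ and $y$ generate $(V,\circ)$. They have order $n$ and satisfy $yx=(1+\theta,1)=x^{1+\theta}y$. As $|G|\le n^2$, this identifies $G$ with $(V,\circ)$.

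The lines of slope $a$ are spanned by $(1,\sigma(a))$ and $(a,1)$. Multiplying by $p^{t-s}$ gives generators of their subgroups of order $p^s$. The last claim follows, since $\sigma$ induces a permutation modulo $p^s$ (the identity if $s<t$).
\end{proof}

\begin{thm}\label{thm:main}
The sets $P_1,\dots,P_{p-1},S_0,\dots,S_{p-1},S_\infty$ form a $2p$-class amorphic association scheme on $G$. Each $S_j$ is a PDS of type $(n,1)$, and each $P_i$ is a PDS of type $(n,r)$, where $r=(n-p)/(p-1)$. Every union of classes is a PDS, and
\[P_1\cup\dots\cup P_{(p-1)/2}\cup S_0\cup\dots\cup S_{(p-1)/2}\]
is a Paley-type PDS.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lines}, every element $g\ne1$ lies on a line, and exactly one line through $g$ has slope less than the order of $g$. Hence the sets $L^*$ partition $G\setminus\{1\}$, and so do the $2p$ classes.

Let $\calL$ be the rational span of the lines and the element $G+n$. Consider a line $L$ of slope $ip^s+b$, where $s\ge1$, $1\le i<p$, and $0\le b<p^s$. The set $L^*$ is obtained from $L$ by removing its subgroup of order $p^s$, and by Lemma \ref{lem:lines} that subgroup does not depend on $i$. The removed subgroups therefore cancel in $P_i-P_{i'}$, so $P_i-P_{i'}\in\calL$. By the partition,
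\[\sum_{i=1}^{p-1}(P_i+r)=(G+n)-\sum_j(S_j+1)\in\calL.\]
Since their sum and their differences lie in $\calL$, all of the elements $P_i+r$ lie in $\calL$.

The characters of $(V,+)$ are $\chi_z(u)=\zeta^{u_1z_2-u_2z_1}$ for $z\in V$, where $\zeta=e^{2\pi\sqrt{-1}/n}$. The character $\chi_z$ is trivial on a line exactly when $z$ lies on that line. Thus the identity
\[\chi_z(X)=n\cdot(\text{the coefficient of $z$ in $X$})\]
holds when $X$ is a line. It also holds for $X=G+n$, where both sides are $n^2+n$ if $z=0$ and $n$ otherwise. So it holds on all of $\calL$. Taking $X=P_i+r$, we get $\chi_0(X)=nr$ and $\chi_z(X)\in\{0,n\}$ for $z\ne0$. Therefore $|P_i|=r(n-1)$, and the two sides of \eqref{eq:type}, with $\nu=n$, agree under every character of $(V,+)$.

Each $P_i$ is a union of differences of additive subgroups, so it is invariant under all invertible scalars, including $-1$ and the $T_a$. Hence $P_i$ is a PDS of type $(n,r)$ in $(V,+)$ and, by Lemma \ref{lem:twist}, in $G$. Each $S_j\cup\{1\}$ is a subgroup of order $n$. Lemma \ref{lem:amorphic} gives the remaining claims, because $\frac{p-1}2\,r+\frac{p+1}2=\frac{n+1}2$.
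\end{proof}

\begin{rem}\label{rem:same}
Let $a=ip^s+b$ as above and $d=p^{t-s}$. Since $p\mid d$, our coordinates give $(xy^a)^d=x^dy^{bd}$ and $(x^ay)^d=x^{bd}y^d$. So $P_i$ is the union, over $1\le s<t$ and $0\le b<p^s$, of the sets
\[\langle xy^{ip^s+b}\rangle\setminus\langle x^dy^{bd}\rangle\qquad\text{and, for }p\mid b,\qquad\langle x^{ip^s+b}y\rangle\setminus\langle x^{bd}y^d\rangle.\]
This is the definition of $\widehat{P_{t,i}}$ in \cite{DPSS}.
\end{rem}

\section{Paley-type PDSs and Paley-Hadamard DSs in direct products}\label{sec:paley}

A $(v,\frac{v-1}2,\frac{v-3}4)$-DS is called \emph{Paley-Hadamard}. It is \emph{skew Hadamard} if, in addition, $D+D^{(-1)}=G-1$. One identity proves both parts of the next theorem. It is a group ring form of the classical product of conference matrices (see \cite{Turyn}) and of the twin prime power construction \cite{SS}.

\begin{thm}\label{thm:paley}
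Let $G$ be a group of order $v$ with a Paley-type PDS, and let $G'$ have order $v'=v+2\delta$.
\begin{itemize}
\item[(i)] If $\delta=0$ and $G'$ has a Paley-type PDS, then so does $G\times G'$.
\item[(ii)] If $\delta=\pm1$ and $G'$ has a skew Hadamard DS, then $G\times G'$ has a Paley-Hadamard DS.
\end{itemize}
\end{thm}

\begin{proof}
For $D\subset G\setminus\{1\}$ of size $\frac{v-1}2$, the element $X=2D+1-G$ satisfies $XG=0$ and
\[XX^{(-1)}=4DD^{(-1)}+2(D+D^{(-1)})+1-vG.\]
So the equation $XX^{(-1)}=v-G$ characterizes Paley-type PDSs when $X^{(-1)}=X$, and skew Hadamard DSs when $X^{(-1)}=-X$.

Let $X$ and $X'$ come from the given sets in $G$ and $G'$. In the group ring of $\calG=G\times G'$, put
\[Y=XX'+G-G'+\delta.\]
Its coefficients are $\delta$ at the identity and $\pm1$ elsewhere, and their sum is $-\delta$. Since $XG=X'G'=0$ and $\delta(X'+X'^{(-1)})=0$, the cross terms vanish in
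\[YY^{(-1)}=(v-G)(v'-G')+(G-G'+\delta)^2=vv'+\delta^2-\calG.\]
If $\delta=0$, then $Y^{(-1)}=Y$, and the criterion above gives (i). If $\delta=\pm1$, then $\calD=(\calG+\delta Y)/2$ is a subset of $\calG$ of size $\frac{vv'-1}2$ with $4\calD\calD^{(-1)}=(vv'+1)+(vv'-3)\calG$, which gives (ii).
\end{proof}

\section{Product constructions depend only on parameters}\label{sec:product}

\begin{thm}\label{thm:product}
Let $\{D_i\}$ and $\{\widehat D_i\}$ partition the nonidentity elements of $G$ and $\widehat G$, where $D_i$ and $\widehat D_i$ are both PDSs of type $(\nu,r_i)$. Let $G'$ be a finite group, and let $\calD$ be a PDS in $G\times G'$ that is a union of sets $\{1\}\times\{g'\}$ and $D_i\times\{g'\}$. Replacing each $D_i$ by $\widehat D_i$ gives a PDS $\widehat\calD$ in $\widehat G\times G'$ with the same parameters.
\end{thm}

\begin{proof}
By \eqref{eq:type} and \eqref{eq:cross}, the linear map with $1\mapsto1$ and $D_i\mapsto\widehat D_i$ is a ring isomorphism between the two spans, and it sends $G$ to $\widehat G$. Its tensor product with the identity on $\Z[G']$ commutes with $X\mapsto X^{(-1)}$. It therefore carries the PDS equation for $\calD\calD^{(-1)}$ to the same equation for $\widehat\calD\widehat\calD^{(-1)}$.
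\end{proof}

\section{Further questions}\label{sec:next}

\begin{itemize}
\item[(1)] The proof of Theorem \ref{thm:main} finds PDSs in the span of $G+n$ and some subgroups that are their own annihilators. Which PDSs lie in such a span for abelian groups of higher rank?
\item[(2)] For $q>3$ a power of $3$, can a nonabelian group of order $q^4$ and exponent $3$ be partitioned into PDSs with the parameters of $\VO^-(4,q)$ and $\VNO^-(4,q)$? By Remark \ref{rem:three}, it cannot be a group of affine isometries.
\end{itemize}

\end{document}
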